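\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{A linear bound for integral points in two-parameter orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree $d\ge 2$ over a number field $K$, not conjugate to a powering map, and let $u,w\in\bP_1(K)$ have infinite orbits. Corvaja, Sookdeo, Tucker and Zannier showed that $f^{\circ m}(u)$ is $S$-integral relative to $f^{\circ n}(w)$ for only finitely many $(m,n)$. We prove that there are at most $C|S|+C'$ such pairs, where $C$ depends only on $d$ and $C'$ is independent of $S$, $u$ and $w$. The linear growth is best possible for every $f$ over $\bQ$. With a theorem of Yap on small points, $C'$ can be bounded in terms of $d$ and the number of archimedean and bad places alone.
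\end{abstract}

\maketitle

\section{Introduction}

In 1993, Silverman \cite{Sil} proved that an orbit of a rational map $f$ of degree $d\ge2$ over a number field $K$ contains only finitely many points that are $S$-integral relative to a given nonexceptional point. Here $S$ is a finite set of places containing the archimedean ones, and $x$ is \emph{$S$-integral relative to} $y$ if $x$ and $y$ have distinct reductions at every place outside $S$. Hsia and Silverman \cite{HS} gave a bound for the number of such points that is exponential in $|S|$. Yap \cite{Yap1} lowered it to $C(f,K)\,|S|(1+\log|S|)^5$.

Corvaja, Sookdeo, Tucker and Zannier \cite{CSTZ} let the second point move as well. With $\bN=\{0,1,2,\dots\}$, put
\[
I=\{(m,n)\in\bN^2 : f^{\circ m}(u)\text{ is $S$-integral relative to }f^{\circ n}(w)\}.
\]
Their main theorem says that $I$ is finite and effectively computable, provided that $u,w\in\bP_1(K)$ are not preperiodic and $f$ is not conjugate to $x^{\pm d}$. It gives no estimate for the size of $I$. We determine how fast $|I|$ can grow with $|S|$.

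Let $h$ be the absolute logarithmic height and $\hh$ the canonical height of $f$. Put $h_f=1+\inf h(g)$, where $g$ runs over the conjugates of $f$ over $\overline K$ and $h(g)$ is the projective height of the coefficients of $g$. Let $t$ be the number of places of $K$ that are archimedean or of bad reduction for $f$.

\begin{theorem}\label{main}
Let $f\in K(x)$ have degree $d\ge2$ and not be conjugate to $x^{\pm d}$. Let $u,w\in\bP_1(K)$ be nonpreperiodic, and put
\[
\Lambda=\log^+\frac{h_f}{\min(\hh(u),\hh(w))}.
\]
There is an effectively computable constant $C$, depending only on $d$, such that
\begin{equation}\label{bound}
|I|\le C\bigl(|S|+\Lambda^2+(t+\Lambda)\,t^2\log 2t\bigr)
\end{equation}
and such that $\min(m,n)\le C(|S|+t+\Lambda)$ for every $(m,n)\in I$.
\end{theorem}

By Northcott's theorem, $\Lambda$ is effectively bounded in terms of $f$ and $K$. Hence
\[
|I|\le C(d)\,|S|+C'(f,K)
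\]
for all $S$, $u$ and $w$. The bound on $\min(m,n)$ reduces the computation of $I$ to the effective one-parameter result \cite[Theorem 5.1]{CSTZ}, so we also recover the main theorem of \cite{CSTZ}. A theorem in Yap's preprint \cite{Yap2}, which we use nowhere else, removes the heights from the estimate.

\begin{cor}\label{uniform}
Under the same hypotheses there is a constant $C$, depending only on $d$, such that $|I|\le C\bigl(|S|+t^3(\log 2t)^2\bigr)$.
\end{cor}

The order of growth in $|S|$ is optimal.

\begin{theorem}\label{sharp}
Let $f\in\bQ(x)$ have degree at least $2$ and let $u\in\bP_1(\bQ)$ be nonpreperiodic. For every $N\ge2$ there are a nonpreperiodic $w\in\bP_1(\bQ)$ and a set $S$ with $|S|\le N+\pi(N)+1$ and $|I|\ge N$. Here $\pi(N)=o(N)$ is the number of primes up to $N$.
\end{theorem}

The paper is organized as follows. Call a subset of $\bN^2$ a \emph{row}, a \emph{column} or a \emph{diagonal} if it is defined by fixing $n$, $m$ or $m-n$, respectively. Section~\ref{nota} sets up local heights. In Section~\ref{diag} we define the \emph{jump} of a pair at a place, and show that one place supplies few large jumps along a diagonal. This bounds $\min(m,n)$. The underlying pigeonhole argument is that of Runge's method, which was applied to this problem in \cite{CSTZ}. The role of the critical points is also visible there and in work of Faber and Granville \cite{FG}.

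Section~\ref{rows} treats a single row or column. As in \cite{Sil}, we pull an approximation back by an iterate of $f$. The ideas of working one place at a time, and of handling a target of large height by Liouville's inequality, come from \cite{Yap1}. These two steps alone would give a bound quadratic in $|S|$. The linear bound rests on Proposition~\ref{lines}: at a good place, all the jumps lie on a bounded number of rows and columns. In Section~\ref{last} we prove Theorem~\ref{sharp} and treat powering maps.

\section{Notation}\label{nota}

We keep the hypotheses of Theorem~\ref{main}. In its proof, all implied constants and all constants named $A,B,C_0,C_1,\dots$ are effective and depend at most on $d$. The absolute value $|\cdot|_v$ extends a standard absolute value of $\bQ$. We put $n_v=[K_v:\bQ_v]/[K:\bQ]$ and fix an embedding $\overline K\subset\bC_v$. The chordal distance is
\[
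\Delta_v(x,y)=\frac{|\tilde x\wedge\tilde y|_v}{\|\tilde x\|_v\|\tilde y\|_v},
\]
where $\tilde x,\tilde y\in\bC_v^2$ lift $x,y$. The norm is Euclidean for archimedean $v$ and is the maximum norm otherwise. We write $e_f(z)$ for the local degree of $f$ at $z$. A point is \emph{exceptional} if its backward orbit is finite. By hypothesis, $f$ has at most one exceptional point.

We make three reductions, each affecting only the constant in Theorem~\ref{main}. First, we may assume that
\begin{equation}\label{ram}
e_f(z)\le d/4\quad\text{for all nonexceptional }z.
\end{equation}
Indeed, if $z,f(z),f^{\circ2}(z)$ are all totally ramified, then two of them coincide, and $z$ is exceptional. So $e_{f^{\circ 3}}(z)\le d^3(1-1/d)$ for nonexceptional $z$, and \eqref{ram} holds for an iterate $f^{\circ r}$ with $r$ depending only on $d$. It suffices to treat this iterate with the $r^2$ starting pairs $(f^{\circ i}(u),f^{\circ j}(w))$, $0\le i,j<r$.

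Second, choose a nonexceptional fixed point. By \eqref{ram} it has at least four preimages. After an extension of $K$ of bounded degree, these preimages and all critical points are $K$-rational. Send three of the preimages to $0,1,\infty$, and call the resulting coordinate \emph{reduced}. In it, $f$ has height $O(h_f)$. To see this, start from a conjugate of height at most $h_f$. Its preperiodic points have height $O(h_f)$, and hence so does the M\"obius map leading to the reduced coordinate. Consequently $h=\hh+O(h_f)$ in the reduced coordinate, and $\hh(c)\ll h_f$ for every critical point $c$. Integrality and good reduction always refer to the original coordinate.

Third, let $S_0$ consist of the archimedean places, the places of bad reduction, and the places dividing $(2d)!$. The other places are called \emph{good}. Since $[K:\bQ]\le2t$, we have $|S_0|\ll t$. We may thus assume $S\supseteq S_0$, and we put $s=|S|$. Then
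\begin{equation}\label{descent}
(m,n)\in I,\ \ m,n\ge1\quad\Longrightarrow\quad(m-1,n-1)\in I.
\end{equation}

Let $F$ be a homogeneous lift of $f$ and let $G_v=\lim d^{-k}\log\|F^{\circ k}\|_v$. We measure proximity by the weighted Arakelov--Green function
\[
\lambda_v(x,y)=n_v\Bigl(-\log|\tilde x\wedge\tilde y|_v+G_v(\tilde x)+G_v(\tilde y)-\frac{\log|\Res F|_v}{d(d-1)}\Bigr);
\]
see \cite[Chapter 10]{BR}. It is symmetric and independent of the lifts and of the coordinate. It satisfies
\begin{align}
\lambda_v(f(x),y)&=\sum_{f(z)=y}e_f(z)\lambda_v(x,z),\label{pull}\\
\sum_v\lambda_v(x,y)&=\hh(x)+\hh(y)\qquad(x\ne y\text{ in }\bP_1(K)).\label{sum}
\end{align}

In the reduced coordinate, scale $F$ so that its largest coefficient at $v$ has absolute value $1$. Let $r_v$ be $\log^+|\Res F|_v^{-1}$, increased by $1$ if $v$ is archimedean or divides $(2d)!$. The usual resultant estimate and the product formula give, in this coordinate,
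\begin{equation}\label{chordal}
\lambda_v=-n_v\log\Delta_v+O(n_vr_v),\qquad \sum_v n_vr_v\ll h_f.
\end{equation}
At a good place, $\lambda_v=-n_v\log\Delta_v$ exactly in the original coordinate. Put $\delta_v=n_vr_v$ for $v\in S_0$, and $\delta_v=0$ for good $v$. Then $\sum_v\delta_v\ll h_f$, and
\begin{equation}\label{basic}
\begin{gathered}
\lambda_v(x,y)\ge-O(\delta_v),\qquad \lambda_v(f(x),f(y))\ge\lambda_v(x,y)-O(\delta_v),\\
\lambda_v(x,z)\ge\min(\lambda_v(x,y),\lambda_v(y,z))-O(\delta_v).
\end{gathered}
\end{equation}
We often use \eqref{basic} without comment. Its error terms vanish at good places. Applying \eqref{sum} over $K(x,y)$ gives Liouville's inequality for distinct algebraic points:
\begin{equation}\label{liou}
\lambda_v(x,y)\le[K(x,y):K]\bigl(\hh(x)+\hh(y)+O(h_f)\bigr).
\end{equation}

Finally, we write $u_m=f^{\circ m}(u)$, $w_n=f^{\circ n}(w)$ and $H(m,n)=\hh(u_m)+\hh(w_n)$.

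\section{Diagonals}\label{diag}

Applying $f$ can bring two points closer in two ways. Both points may be near a critical point, or one may be near another preimage of the image of the other. We isolate the second effect. For distinct $x,y\in\bP_1(\bC_v)$ put
\begin{align*}
\sigma_v(x,y)&=\sum_{c}(e_f(c)-1)\min(\lambda_v(x,c),\lambda_v(y,c)),\\
J_v(x,y)&=\lambda_v(f(x),f(y))-\lambda_v(x,y)-\sigma_v(x,y),
\end{align*}
where $c$ runs over the critical points. We call $J_v(x,y)$ the \emph{jump}. It is $+\infty$ if $f(x)=f(y)$.

\begin{lemma}\label{local}
There is a constant $A$ such that the following hold for all $v$ and all $x\ne y$.
\begin{enumerate}
\item[(i)] $J_v(x,y)\ge-A\delta_v$.
\item[(ii)] If $J_v(x,y)>A\delta_v$ and $\lambda_v(x,y)>A\delta_v$, then there is a critical point $c$ such that $\lambda_v(x,c)$ and $\lambda_v(y,c)$ both differ from $\lambda_v(x,y)$ by at most $A\delta_v$.
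\end{enumerate}
\end{lemma}

\begin{proof}
Use the original coordinate if $v$ is good, and the reduced one otherwise. We may then replace $\lambda_v$ by $-n_v\log\Delta_v$. Put $M=\exp(\delta_v/n_v)$. Write $a\preceq b$ for $a\le M^{O(1)}b$, and $a\approx b$ for $a\preceq b\preceq a$. Note that $|k|_v\approx1$ for $1\le k\le2d$, and that $M\ge e$ if $v$ is archimedean. We drop the index $v$ from absolute values. The norm of a polynomial is the largest absolute value of a coefficient.

Let $B$ be a large constant, and let $A$ be large compared with $B$. If $\Delta(x,y)\ge M^{-B}$, then $\lambda_v(x,y)$ and $\sigma_v(x,y)$ are $O(B\delta_v)$, so (i) holds and (ii) is vacuous. Suppose then that $\Delta(x,y)<M^{-B}$.

After isometries of the source and the target we have $y=f(y)=0$ and $|x|\approx\Delta(x,y)$. Write $f=P/Q$ with $\max(\|P\|,\|Q\|)=1$. The resultant has absolute value $\approx1$ and $P(0)=0$, so $\|P\|\approx1$ and $|Q(0)|\approx1$. Rescale so that $Q(0)=1$, and put $D=P'Q-PQ'$. The power series identity $P=Q\int_0 D/Q^2$, read up to degree $d$, gives $\|P\|\preceq\|D\|$. Thus $\|D\|\approx1$ and
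\[
D=\kappa\prod_c\ell_c,\qquad|\kappa|\approx1.
\]
Here $c=[c_0:c_1]$ runs over the critical points with multiplicity $e_f(c)-1$, we normalize $\|(c_0,c_1)\|=1$, and $\ell_c(z)=c_1z-c_0$. For $|z|\le1$ we have $|\ell_c(z)|\approx\Delta(z,c)$.

Let $\nu_c$ be one of $\ell_c(0),\ell_c(x)$ having the larger absolute value, and put
\[
L_c(X)=\frac{\ell_c(xX)}{\nu_c}=\frac{\ell_c(0)(1-X)+\ell_c(x)X}{\nu_c},\qquad \nu=x\kappa\prod_c\nu_c .
\]
Then $\|L_c\|\preceq1$ and $-n_v\log|\nu|=\lambda_v(x,y)+\sigma_v(x,y)+O(\delta_v)$. The polynomials $p(X)=P(xX)/\nu$ and $q(X)=Q(xX)$ satisfy
\[
p'q-pq'=\prod_cL_c,\qquad\|q-1\|\preceq|x|,\qquad\|p\|\preceq\|p'\|.
\]
Hence $\|p'-\prod L_c\|\preceq|x|\,\|p'\|$. As $B$ is large, this forces $\|p'\|\preceq1$. Integrating formally, we obtain
\begin{equation}\label{int}
\Bigl|p(1)-\int_0^1\prod_cL_c(X)\,dX\Bigr|\preceq|x|.
\end{equation}
Since $\Delta(f(x),f(y))\approx|P(x)|$, we have $J_v(x,y)=-n_v\log|p(1)|+O(\delta_v)$. Now (i) follows from \eqref{int}.

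Suppose that no critical point is as in (ii). Then for each $c$, one of $\Delta(x,c),\Delta(y,c)$ is greater than $M^A\Delta(x,y)$ or less than $M^{-A}\Delta(x,y)$. In the first case $\|L_c-1\|<M^{O(1)-A}$, because $|\ell_c(x)-\ell_c(0)|\le|x|$. In the second case the same bound holds for $L_c-X$ or for $L_c-(1-X)$, because $|\nu_c|\succeq|x|$ by the triangle inequality. So $p(1)$ differs by less than $M^{O(1)-B}$ from a number
\[
\int_0^1X^i(1-X)^j\,dX=\frac{i!\,j!}{(i+j+1)!},\qquad i+j\le2d-2.
\]
This number has absolute value $\approx1$. Hence $|p(1)|\approx1$ and $J_v(x,y)\le A\delta_v$.
\end{proof}

We will twice compare a pair $(x,y)$ with a pair $(z,y)$. If $\lambda_v(x,y)\ge\lambda_v(z,y)-A\delta_v$, then up to errors $O(\delta_v)$ we have, for each $c$,
\[
\min(\lambda_v(z,c),\lambda_v(y,c))\le\min(\lambda_v(x,y),\lambda_v(y,c))\le\min(\lambda_v(x,c),\lambda_v(y,c)).
\]
Thus $\sigma_v(z,y)\le\sigma_v(x,y)+O(\delta_v)$. If moreover $J_v(z,y)\le A\delta_v$, it follows that
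\begin{multline}\label{compare}
\lambda_v(f(x),f(y))-\lambda_v(f(z),f(y))\\
\ge\lambda_v(x,y)-\lambda_v(z,y)+J_v(x,y)-O(\delta_v).
\end{multline}

The jumps account for a fixed proportion of the height.

\begin{lemma}\label{mass}
If $x,y\in\bP_1(K)$ are nonpreperiodic and $f(x)\ne f(y)$, then
\[
\sum_vJ_v(x,y)\ge\tfrac14\bigl(\hh(f(x))+\hh(f(y))\bigr)-O(h_f).
\]
\end{lemma}

\begin{proof}
Put $H=\hh(x)+\hh(y)$, $g_{c,v}=\min(\lambda_v(x,c),\lambda_v(y,c))$ and $g_c=\sum_vg_{c,v}$. For a given $v$, let $c^*$ be a critical point maximizing $g_{c,v}$. Then $g_{c^*,v}\le\lambda_v(x,y)+O(\delta_v)$, and $g_{c,v}\le\lambda_v(c,c^*)+O(\delta_v)$ for $c\ne c^*$. Critical points have height $O(h_f)$, so \eqref{sum} gives $\sum_cg_c\le H+O(h_f)$, the sum being over distinct critical points. Also $g_c\ge-O(h_f)$ for each $c$. If $c$ is exceptional, then $g_c\le\min(\hh(x),\hh(y))\le H/2$. There is at most one such $c$, so \eqref{ram} yields
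\[
\sum_v\sigma_v(x,y)\le\Bigl(\frac d4-1\Bigr)H+\frac{d-1}2H+O(h_f).
\]
Finally, $\sum_vJ_v(x,y)=(d-1)H-\sum_v\sigma_v(x,y)$ by \eqref{sum}.
\end{proof}

For $(m,n)$ with $u_m\ne w_n$, define
\[
\rho_v(m,n)=\begin{cases}J_v(u_{m-1},w_{n-1})&\text{if }m,n\ge1,\\ \lambda_v(u_m,w_n)&\text{otherwise.}\end{cases}
\]
Then $-O(\delta_v)\le\rho_v(m,n)\le\lambda_v(u_m,w_n)+O(\delta_v)$. In particular $\rho_v(m,n)=0$ when $(m,n)\in I$ and $v\notin S$. By Lemma~\ref{mass} and \eqref{sum},
\begin{equation}\label{key}
\sum_{v\in S}\rho_v(m,n)\ge\tfrac14H(m,n)-O(h_f)\qquad\text{for }(m,n)\in I.
\end{equation}

\begin{lemma}\label{two}
There is a constant $C_1$ with the following property. Let $v$ be any place, let $W\ge1$, and let $x,y\in\bP_1(K)$ satisfy $f^{\circ W}(x)\ne f^{\circ W}(y)$. Then
\[
J_v(f^{\circ j}(x),f^{\circ j}(y))\ge C_1d^Wh_f
\]
for at most two $j$ with $0\le j<W$.
\end{lemma}

\begin{proof}
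Put $E=C_1d^Wh_f$ with $C_1$ large. Write $x_j,y_j$ for the iterates and $L_j=\lambda_v(x_j,y_j)$. Suppose that the inequality holds for $j_1<j_2<j_3$. Then $L_j\ge E-O(Wh_f)\ge E/2$ for $j_1<j\le W$.

By Lemma~\ref{local}(ii) there is a critical point $c$ with $|\lambda_v(c,y_{j_2})-L_{j_2}|\le A\delta_v$. For $j_2\le j\le j_3$ put $z_j=f^{\circ(j-j_2)}(c)$ and $R_j=\lambda_v(z_j,y_j)$. Then $R_j\ge E/3$. Since $\hh(z_j)\ll d^Wh_f$, inequality \eqref{liou} shows that each critical point $c'$ satisfies
\begin{equation}\label{apart}
c'=z_j\quad\text{or}\quad\lambda_v(z_j,c')<E/6.
\end{equation}
So whenever $R_j$ is finite, Lemma~\ref{local}(ii) gives $J_v(z_j,y_j)\le A\delta_v$. As long as $L_j\ge R_j-A\delta_v$, we may therefore apply \eqref{compare} and get
\[
L_{j+1}-R_{j+1}\ge L_j-R_j+J_v(x_j,y_j)-O(h_f).
\]
The jump at $j_2$ is at least $E$ and the later ones are at least $-A\delta_v$. By induction, $L_j-R_j\ge E/2$ for $j_2<j\le j_3$.

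Now Lemma~\ref{local}(ii) at $j=j_3$ gives a critical point $c'$ with $\lambda_v(y_j,c')\ge L_j-A\delta_v>R_j$. Then $c'\ne z_j$ and $\lambda_v(z_j,c')\ge R_j-O(\delta_v)>E/6$, contrary to \eqref{apart}.
\end{proof}

\begin{proposition}\label{runge}
Every $(m,n)\in I$ satisfies $\min(m,n)\ll s+\Lambda$.
\end{proposition}

\begin{proof}
Put $W=2s+1$ and suppose that $k=\min(m,n)\ge W$. The pairs $(m-i,n-i)$ with $0\le i<W$ have positive coordinates, lie in $I$, and satisfy $H\ge d^{k-W}e^{-\Lambda}h_f$. If $k$ exceeds a large multiple of $s+\Lambda$, then by \eqref{key} each of them has $\rho_v\ge C_1d^Wh_f$ for some $v\in S$. Some $v$ then occurs three times, contradicting Lemma~\ref{two}.
\end{proof}

\section{Rows and columns}\label{rows}

We need the classical Thue--Siegel principle (compare \cite{Bom}) with constants that are polynomial in the degree and independent of $K$, so we include a proof. It uses the absolute Siegel lemma of Roy and Thunder \cite{RT}: a nonzero subspace $V\subseteq\overline\bQ^{\,r}$ contains a nonzero vector of height at most $h(V)/\dim V+O(\dim V)$. Recall that $h(V)$ is at most the sum of the Euclidean heights of any linear forms defining $V$.

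\begin{lemma}\label{thue}
There is an absolute constant $C_2$ with the following property. Let $\alpha\in\bP_1(\overline K)$ have degree at most $N$ over $K$. Let $\xi_1,\xi_2\in\bP_1(K)$ have heights $h_1\ge C_2N^2(h(\alpha)+1)$ and $h_2\ge C_2Nh_1$. Then for each place $v$,
\[
-n_v\log\Delta_v(\xi_i,\alpha)\le C_2\sqrt N\,h_i\quad\text{for at least one }i.
\]
\end{lemma}

\begin{proof}
Inverting all three points if necessary, assume $|\alpha|_v\le1$. We may assume $\Delta_v(\xi_i,\alpha)\le1/4$, so that $|\xi_i-\alpha|_v\le4\Delta_v(\xi_i,\alpha)\le1$. Put
\begin{gather*}
l_i=-n_v\log|\xi_i-\alpha|_v,\qquad a=h(\alpha)+1,\\
q=\lceil\sqrt N\rceil,\qquad T=\lceil h_2/h_1\rceil,\qquad R=2qT.
\end{gather*}
Consider polynomials $P(X,Y)$ with $\deg_XP<R$ and $\deg_YP<q$. Require $P(X,\beta)$ to vanish to order at least $T$ at $X=\beta$, for every conjugate $\beta$ of $\alpha$ over $K$. These are at most $NT$ linear conditions of height $O(Ra)$ on $Rq$ coefficients, and $2NT\le Rq\le8NT$. So there is a solution $P\ne0$ with algebraic coefficients and $h(P)\ll NTa$.

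If $\xi$ is a root of multiplicity $e$ of a nonzero polynomial $G$, then $e\,h(\xi)\le h(G)+O(\deg G)$. Hence $P(X,\xi_2)$ is not identically zero, since otherwise $h_2\ll NTa\ll Nah_2/h_1$. Let $j$ be its order of vanishing at $\xi_1$. Write $P=\sum P_i(X)Y^i$, and form the Wronskian of a maximal linearly independent subset of the $P_i$. It is nonzero, has degree at most $qR$, and has height $\ll q(h(P)+R)\ll N^2Ta$. Since $P(X,\xi_2)$ lies in the span of the $P_i$, the Wronskian vanishes at $\xi_1$ to order at least $j-q$. Thus $(j-q)h_1\ll N^2Ta$, and so $j\le T/2$ if $C_2$ is large.

Put $P^*=\partial_X^jP/j!$. We apply the product formula to $P^*(\xi_1,\xi_2)\ne0$, in a Galois extension of $K$ containing $\alpha$ and the coefficients of $P$. At each place $v'$ above $v$, some conjugate $\beta$ satisfies $|\beta|_{v'}\le1$ and $|\xi_i-\beta|_{v'}=|\xi_i-\alpha|_v$ for both $i$. Every term in the Taylor expansion of $P^*$ at $(\beta,\beta)$ is divisible by $(X-\beta)^{T-j}$ or by $Y-\beta$. Using this above $v$, and the trivial estimate elsewhere, we find
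\[
\min(Tl_1/2,\,l_2)\le h(P)+Rh_1+qh_2+O(R)\ll qh_2.
\]
Therefore $l_1\ll qh_1$ or $l_2\ll qh_2$.
\end{proof}

\begin{proposition}\label{row}
There is a constant $C_0$ with the following property. Let $y\in\bP_1(K)$ be nonpreperiodic, let $0<\eps\le1$, and let $\cM$ be the set of $m$ such that $u_m\ne y$ and
\[
\lambda_v(u_m,y)\ge\eps\bigl(\hh(u_m)+\hh(y)\bigr)+C_0h_f.
\]
Then $|\cM|\ll\eps^{-2}\log(2/\eps)$. If $v$ is good, then $|\cM|\ll\log(2/\eps)$.
\end{proposition}

\begin{proof}
Put $a_m=\hh(u_m)=d^ma_0$ and $b=\hh(y)+h_f$. Let $k$ be least with $N=d^k\ge C_3\eps^{-2}$, where $C_3$ is large. Thus $k\ll\log(2/\eps)$.

At most one $m\in\cM$ has $a_m\le\eps b/2$. Indeed, for two such indices, \eqref{basic} and \eqref{liou} would give
\[
\eps\hh(y)+C_0h_f-O(h_f)\le\lambda_v(u_m,u_{m'})\le\eps b+O(h_f),
\]
which is false for large $C_0$. So after removing $O(k)$ elements we may assume that all $m\in\cM$ satisfy $m\ge k$ and $a_m\ge N^5b$. In particular $\eps a_m\ge N^4b$.

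The points of $f^{-k}(y)$ have degree at most $N$ over $K$ and canonical height at most $b$. By \eqref{liou},
\begin{equation}\label{roots}
\lambda_v(\alpha,\alpha')\ll N^2b\qquad\text{for distinct }\alpha,\alpha'\in f^{-k}(y).
\end{equation}
Their orbits meet each critical point at most once, so their multiplicities are at most $\prod_ce_f(c)\le2^{2d-2}$. For $m\in\cM$, choose $\alpha_m\in f^{-k}(y)$ maximizing $\lambda_v(u_{m-k},\alpha_m)$. Expand $\lambda_v(u_m,y)$ by applying \eqref{pull} $k$ times. By \eqref{roots}, the points other than $\alpha_m$ contribute $O(N^3b)$. Hence
\begin{equation}\label{close}
\lambda_v(u_{m-k},\alpha_m)\gg\eps a_m=\eps Na_{m-k}\ge\sqrt{C_3N}\,a_{m-k}.
\end{equation}

Suppose that $m<m'$ in $\cM$ have $\alpha_m=\alpha_{m'}$. In the reduced coordinate, $h(u_{m-k})\asymp a_{m-k}\ge N^4b$ and $h(\alpha_m)+1\ll b$. By \eqref{close} and \eqref{chordal}, the conclusion of Lemma~\ref{thue} fails for $\xi_1=u_{m-k}$ and $\xi_2=u_{m'-k}$. So $h(\xi_2)<C_2Nh(\xi_1)$, which means that $m'-m\ll k$. Each point of $f^{-k}(y)$ therefore occurs as $\alpha_m$ only $O(k)$ times, and $|\cM|\ll Nk$.

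Now let $v$ be good, and assume $|\cM|\ge2$. Put $m_1=\min\cM$, and write $z\equiv z'$ if $\lambda_v(z,z')\ge\eps a_{m_1}$. This is an equivalence relation, and $f$ acts on its classes. All $u_m$ with $m\in\cM$ are equivalent to $y$. So the class of $u_{m_1}$ is periodic, and hence so is that of $u_i$ for every $i\ge m_1$. As $f$ is injective on periodic classes, $u_{m-k}\equiv u_{m'-k}$ for all $m,m'\ge m_1+k$ in $\cM$. With \eqref{close} this gives $\lambda_v(\alpha_m,\alpha_{m'})\gg\eps a_{m_1}\ge N^4b$, so $\alpha_m=\alpha_{m'}$ by \eqref{roots}. Hence $|\cM|\ll k$.
\end{proof}

The same statement holds with the orbit of $w$ in place of that of $u$.

\section{The linear bound}\label{linear}

\begin{proposition}\label{lines}
Let $v$ be good. The pairs $(m,n)$ with $u_m\ne w_n$ and $\rho_v(m,n)>0$ lie on $O(1)$ rows and columns.
\end{proposition}

\begin{proof}
We may assume $m,n\ge1$. Write $\lambda=\lambda_v$, and call $\tau=\lambda(u_{m-1},w_{n-1})\ge0$ the \emph{level} of the pair. Since the jump is positive, $\lambda(u_m,w_n)>\tau$.

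\emph{Step 1: the pairs of a given level $\tau$ lie on three rows or columns.} Write $z\equiv z'$ if $\lambda(z,z')>\tau$. Again $f$ acts on the classes. We have $u_m\equiv w_n$ and $u_{m-1}\not\equiv w_{n-1}$. If the class of $w_n$ is periodic, then the classes of $u_{m-1}$ and $w_{n-1}$ are not both periodic. So $u_m$ or $w_n$ is the first point of its orbit to lie in a periodic class. This gives one column and one row.

At most one pair has a nonperiodic class. For let $(m,n)$ and $(m',n')$ be two such pairs, with $n\le n'$. Then $u_{m+n'-n}\equiv w_{n'}\equiv u_{m'}$, which forces $m+n'-n=m'$. If $n'>n$, it follows that $u_{m'-1}\equiv w_{n'-1}$, a contradiction.

\emph{Step 2: reduction to an attracting cycle.} By Step 1 we may assume $\tau>0$. Lemma~\ref{local}(ii) then gives a critical point $c$ with
\[
\lambda(u_{m-1},c)=\lambda(w_{n-1},c)=\tau.
\]
Fix $c$, and consider only the pairs for which this holds. Let $U\subset\bP_1(K_v)$ be the residue class of $c$. If $U$ is not periodic under the reduction of $f$, then the orbit of $w$ meets $U$ at most once, and our pairs lie on one row.

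Suppose that $U$ has exact period $\ell$. Since $K_v$ is discretely valued and $c\in U$, the function $\sigma_v$ has a positive lower bound on pairs of points of $U$. By Lemma~\ref{local}(i), $f^{\circ\ell}$ is a strict contraction of the complete metric space $U$. Let $\gamma$ be its fixed point. As $u$ and $w$ are not preperiodic,
\begin{equation}\label{visits}
\begin{gathered}
\text{$\lambda(\cdot,\gamma)$ is finite and strictly increasing along the visits}\\
\text{of the orbit of $u$ to $U$, and likewise for $w$.}
\end{gathered}
\end{equation}
Put $\gamma_i=f^{\circ i}(\gamma)$, and let $\Theta$ be the set of positive finite values of $\lambda(\gamma_i,c')$ with $c'$ critical. The points $\gamma_0,\dots,\gamma_{\ell-1}$ lie in distinct residue classes, so $|\Theta|\le2d-2$.

The pairs with $\tau\in\Theta$ are covered by Step 1. If $\tau>\lambda(c,\gamma)$, then $\lambda(w_{n-1},\gamma)=\lambda(c,\gamma)$, which determines $n$ by \eqref{visits}. The remaining pairs have $\tau\notin\Theta$ and $\tau<\lambda(c,\gamma)$, and hence
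\begin{equation}\label{level}
\lambda(u_{m-1},\gamma)=\lambda(w_{n-1},\gamma)=\tau.
\end{equation}

\emph{Step 3: each component of $(0,\infty)\setminus\Theta$ contains at most one level of a remaining pair.} With Step 1, this will finish the proof. Suppose that $(m,n)$ and $(m',n')$ have levels $\tau<\tau'$ in the same component. By \eqref{visits} and \eqref{level}, $k=n'-n$ is a positive multiple of $\ell$. For $0\le i\le k$ put
\[
L_i=\lambda(u_{m-1+i},w_{n-1+i}),\qquad R_i=\lambda(\gamma_i,w_{n-1+i}).
\]
The sequence $R_i$ is nondecreasing from $\tau$ to $\tau'$, so it avoids $\Theta$. By Lemma~\ref{local}, $J_v(\gamma_i,w_{n-1+i})=0$. Thus \eqref{compare}, which has no error term here, gives
\[
L_{i+1}-R_{i+1}\ge L_i-R_i+J_v(u_{m-1+i},w_{n-1+i})
\]
whenever $i<k$ and $R_i\le L_i<\infty$. Now $L_0=R_0$, the first jump is positive, and all jumps are nonnegative. Hence $L_k>R_k=\tau'$; this is also true if some $L_i$ is infinite. It follows that
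\[
\lambda(u_{m-1+k},\gamma)=\tau'=\lambda(u_{m'-1},\gamma),
\]
so $m+k=m'$ by \eqref{visits}. But then $L_k$ is the level of $(m',n')$, that is, $L_k=\tau'$. This is a contradiction.
\end{proof}

We have no such statement for the places in $S_0$. For those we combine Lemma~\ref{two}, far from the axes, with Proposition~\ref{row}, near the axes.

\begin{proof}[Proof of Theorem~\ref{main}]
The bound on $\min(m,n)$ is Proposition~\ref{runge}. To prove \eqref{bound}, it suffices to bound $I'=I\cap[0,M]^2$ independently of $M$. For $(m,n)\in I'$ put
\[
\mu_v(m,n)=\frac{\max(0,\rho_v(m,n)-C_4h_f)}{H(m,n)}.
\]
Take $C_4$ so large that $\mu_v\le1$, by \eqref{liou}, and that $\mu_v(m,n)\ge\eps>0$ implies $\lambda_v(u_m,w_n)\ge\eps H(m,n)+C_0h_f$. Proposition~\ref{row} then bounds the number of pairs with $\mu_v\ge\eps$ on any row or column.

By \eqref{key}, there is a constant $C_5$ such that $\sum_{v\in S}\mu_v\ge1/5$ whenever $H\ge C_5sh_f$. So each pair in $I'$ satisfies at least one of the conditions
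\[
\text{(a) }H<C_5sh_f,\qquad\text{(b) }\sum_{v\in S\setminus S_0}\mu_v\ge\frac1{10},\qquad\text{(c) }\sum_{v\in S_0}\mu_v\ge\frac1{10}.
\]

In case (a), both $m$ and $n$ are $O(\Lambda+\log2s)$. There are $O(\Lambda^2+s)$ such pairs.

For case (b), let $v$ be good. The sum of $\mu_v$ over one row or column is
\[
\int_0^1\bigl|\{\mu_v\ge\eps\}\bigr|\,d\eps\ll\int_0^1\log(2/\eps)\,d\eps\ll1.
\]
By Proposition~\ref{lines}, the sum of $\mu_v$ over all of $I'$ is $O(1)$. Summing over $v\in S\setminus S_0$ shows that $O(s)$ pairs satisfy (b).

For case (c), put $s_0=|S_0|\ll t$ and $W=4s_0$. Choose an integer $T$ with $W\le T\ll t+\Lambda$ and $d^Te^{-\Lambda}\ge10s_0C_1d^W$. If a pair satisfies (c) and $\min(m,n)\ge T$, then for some $v\in S_0$ we have
\[
\rho_v\ge H/(10s_0)\ge C_1d^Wh_f.
\]
Suppose that a diagonal contains $k$ elements of $I'$. By \eqref{descent}, they are its first $k$ points. Those with $\min(m,n)\ge T$ split into at most $k/W$ blocks, each made of at most $W$ consecutive points. By Lemma~\ref{two}, each block contains at most $2s_0=W/2$ pairs satisfying (c). Summing over the diagonals, at most $|I'|/2$ pairs satisfy (c) and $\min(m,n)\ge T$.

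The other pairs satisfying (c) lie on $2T$ rows and columns. Put $\eta=1/(20s_0)$. For each such pair, the terms $\mu_v\ge\eta$ with $v\in S_0$ add up to at least $1/20$. For a fixed $v$, dyadic summation and Proposition~\ref{row} show that the terms $\mu_v\ge\eta$ on one row or column add up to $O(\eta^{-1}\log(2/\eta))=O(t\log2t)$. So each row or column contains $O(t^2\log2t)$ such pairs. Altogether,
\[
|I'|\le\tfrac12|I'|+O\bigl(s+\Lambda^2+(t+\Lambda)t^2\log2t\bigr),
\]
and \eqref{bound} follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{uniform}]
Fix an ample Weil height $h_{\mathrm M}\ge1$ on the moduli space of rational maps of degree $d$. Then $h_f\ll h_{\mathrm M}(f)$ by \cite[Lemma 6.32]{SilMod}. By \cite[Theorem 1.1]{Yap2} there are $c_1,c_2>0$, depending only on $d$, such that at most $c_2t\log2t$ points $x\in\bP_1(K)$ satisfy $\hh(x)\le c_1h_{\mathrm M}(f)/t$. The points $u_m$ are distinct, so $d^m\hh(u)\gg h_f/t$ for some $m\ll t\log2t$. The same holds for $w$. Thus $\Lambda\ll t\log2t$, and we substitute this in \eqref{bound}.
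\end{proof}

\section{Sharpness and the cyclic case}\label{last}

We use the following case of the theorem of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}. Let $\psi_0,\dots,\psi_{N-1}:\bZ^2\to\bZ$ be affine-linear forms. Suppose that their linear parts are pairwise nonproportional and are all positive at some real vector. Suppose also that no prime divides every value of $\prod\psi_m$. Then for large $R$, the number of points in $[-R,R]^2$ at which every $\psi_m$ is prime is at least a positive constant times $R^2/(\log R)^N$.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $0\le m<N$, let $L_m$ be a primitive integral linear form in two variables that vanishes at $u_m$. These forms are pairwise nonproportional. Choose $\mathbf a\in\bZ^2$ at which none of them vanishes. Write $L_m(\mathbf a)=g_mg'_m$, where $g_m$ has no prime factor greater than $N$, and $g'_m$ is positive and has no prime factor up to $N$. Put $G=\prod|g_m|$ and
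\[
\psi_m(\mathbf x)=L_m(\mathbf a+G\mathbf x)/g_m.
\]
The linear parts of the $\psi_m$ are positive at $\mathbf a$. No prime $p\le N$ divides $\prod\psi_m(0)$. If $p>N$, then $G$ is invertible modulo $p$, and $N$ lines do not cover $\mathbb F_p^2$. So the theorem above applies.

A line contains only $O(R)$ integer points of $[-R,R]^2$. Hence the vectors $\mathbf a+G\mathbf x$ for which all $\psi_m(\mathbf x)$ are prime represent infinitely many points of $\bP_1(\bQ)$. One of these, say $w$, is not preperiodic. Let $S$ consist of the archimedean place, the primes up to $N$, and the primes $\psi_m(\mathbf x)$. Then each $L_m(\mathbf a+G\mathbf x)$ is an $S$-unit, so $(m,0)\in I$ for $0\le m<N$.
\end{proof}

For a powering map, $I$ can be infinite; the example in \cite[Section 6]{CSTZ} is $f(x)=x^3$ with $u=2$ and $w=-2$. Roots of unity are the only obstruction.

\begin{proposition}
Let $f$ be conjugate to $x^{\pm d}$ and let $u,w$ be nonpreperiodic. Form the quotients $u_m/w_n$ in a coordinate in which $f(x)=x^{\pm d}$. Then \eqref{bound} holds for the number of $(m,n)\in I$ such that $u_m/w_n$ is not a root of unity.
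\end{proposition}

\begin{proof}
After the reductions of Section~\ref{nota}, we may assume that $d\ge4$, and use as reduced coordinate one in which $f(x)=x^d$. The assumption that there is at most one exceptional point was needed only in Lemma~\ref{mass}. In the notation of its proof, we now have $g_0+g_\infty=h(x)+h(y)-h(x/y)$, so
\[
\sum_vJ_v(x,y)=(d-1)\,h(x/y)\ge(d-1)\,|h(x)-h(y)|.
\]
Thus \eqref{key} holds unless $1/2<h(u_m)/h(w_n)<2$, which happens on at most one diagonal. The proof of Theorem~\ref{main} applies to the pairs off that diagonal.

On that diagonal, either all or none of the quotients are roots of unity. If none is, then $h(u_m/w_n)\gg d^{\min(m,n)}/t^2$. This is because an element of $K^*$ of infinite order has height $\gg[K:\bQ]^{-2}$, by \cite{Dob}. For pairs in $I$ with $m,n\ge1$ we have $\sum_{v\in S}\rho_v=(1-1/d)\,h(u_m/w_n)$. The proof of Proposition~\ref{runge} now gives $\min(m,n)\ll s$, so this diagonal contributes $O(s)$ pairs.
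\end{proof}

\section{Further questions}

Our results give the order of growth in $|S|$, but not the best coefficient. We do not know whether the coefficient can be taken independent of $d$, nor whether the term $t^3(\log2t)^2$ in Corollary~\ref{uniform} can be replaced by $t$.

We also leave open the question, raised at the end of \cite{CSTZ}, of orbits under two different maps. Our argument uses throughout that two nearby points stay close for a long time, and this fails when different maps are applied to them.

\end{document}
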